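\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\AVOR}[1]{\cA_{#1}^{\mathrm{Vor}}}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Nef divisors on the Voronoi compactification of $\cA_g$\\ in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{0 Introduction}

The second Voronoi compactification $\AVOR g$ is distinguished among the toroidal compactifications of $\cA_g$ by its moduli interpretation~\cite{Al}. Its nef cone was found by Hulek~\cite{Hu} for $g\le3$ and by Hulek and Sankaran~\cite{HS2} for $g=4$. The answers have the same shape. A divisor is nef if it is non-negative on the curves contracted in the Satake compactification, and on one further curve, which parametrises the products of a fixed abelian variety with a varying elliptic curve. The last condition is the inequality $a\ge12b$, which Hulek conjectured to govern nefness in every genus. Shepherd-Barron~\cite{SB} proved the same description for the perfect cone compactification and all~$g$. He left open the Voronoi case, which had been raised in~\cite{HS1}.

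We show that this description is false for $\AVOR g$ when $g$ is large, and we find the inequalities that replace it. There is a natural sequence of boundary divisors $E_2,E_3,\ldots$, defined in every genus and attached to the theta functions of orders $2,3,\ldots$. The main result, Theorem~\ref{main}, determines exactly which combinations of these and the Hodge class are nef in every genus. It follows that the cone of curves is not generated by the contracted curves together with \emph{all} the curves that meet $\cA_g$ (Theorem~\ref{fails}). It also follows that the nef cones never stabilise (Corollary~\ref{unstable}).

The new curves are modular curves lying deep in the boundary. They come from lattices that can be coloured, by the cosets of a sublattice, so that the Delaunay simplex containing a typical torsion point is almost of one colour. The analogous statement for moduli of curves, the F-conjecture, has recently been disproved~\cite{F}; we make no use of that work.

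We do not determine the Picard group or the whole nef cone in any fixed genus $g>4$. Our construction involves several limits, and we have not estimated the first genus in which the old description fails.

Section~\ref{voronoi} defines the divisors and states the results. In Section~\ref{nef} we prove nefness by constructing metrics from the theta function. Section~\ref{delaunay} is concerned only with lattices and contains the colouring construction. In Section~\ref{proof} we turn lattices into curves and complete the proof.

\section{The Voronoi compactification}\label{voronoi}

We work over $\CC$ and refer to~\cite{Nam} for toroidal compactifications. The $\QQ$-line bundle of modular forms of weight~$1$ is denoted by~$L$. As in~\cite{HS2}, an irreducible curve has \emph{depth}~$r$ if its general point lies over the stratum $\cA_{g-r}$ of the Satake compactification.

Let $Q$ be a positive semidefinite form with rational kernel on a lattice~$\Lambda$. For $x\in\Lambda_\RR$, an \emph{$x$-law} is a random point $X$ of $\Lambda$ with finite second moment and mean~$x$. Put
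\[
e_Q(x)=\inf_X\EE\,Q(X-x),\qquad d_Q(\xi)=\min_{m\in\Lambda}Q(\xi-m),
\]
and let $\rho(Q)$ be the mean of $d_Q$ on $\Lambda_\RR/\Lambda$.

Suppose $Q$ is definite. For any $\xi$ we have $\EE Q(X-x)=\EE Q(X-\xi)-Q(\xi-x)$. Taking $\xi$ to be the centre of a Delaunay cell containing~$x$, we see that the optimal $x$-laws are those supported on that cell, and that
\begin{equation}\label{dual}
e_Q(x)=\max_\xi\big(d_Q(\xi)-d_Q(\xi-x)\big).
\end{equation}
We call $Q$ \emph{generic} if its Delaunay cells are simplices. There is then one optimal law, the \emph{Delaunay law}, given by the barycentric coordinates of~$x$. The Delaunay laws of a small generic perturbation of any definite $Q$ are optimal for~$Q$.

An \emph{$n$-point} is an element of $\frac1n\Lambda/\Lambda$. Writing $\av$ for an average, we define
\[
e_n(Q)=\av_{x\in\frac1n\Lambda/\Lambda}e_Q(x)\qquad(n\ge2).
\]
This function is $\mathrm{GL}(\Lambda)$-invariant, increasing and concave, and it is unchanged on dividing $\Lambda$ by the kernel of~$Q$. It is linear on each cone of the second Voronoi decomposition, because the Delaunay laws belonging to a maximal cone remain optimal on its closure. So it defines a $\QQ$-Cartier boundary divisor $E_n$ on every $\AVOR g$, having order $e_n(Q)$ along any arc with monodromy~$Q$.

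\begin{remark}
The coefficient in $E_n$ of the divisor $D$ of rank~$1$ degenerations is $(1-n^{-2})/6$. So $2(1-n^{-2})L-E_n$ has slope~$12$, and has degree zero on the curve of products. For $g=4$ one finds $8E_2=D+\frac92E$ in the notation of~\cite{HS2}, so $\frac32L-E_2$ spans one of the three extremal rays found there. Although we shall not need this, the $E_n$ and $L$ span the same space as $L$ and the determinants of the bundles of theta functions. The reason is that the theta function of order $n$ and characteristic $x$ must be multiplied by $t^{ne_Q(x)/2}$ in order to extend over the Delaunay model on an arc with parameter~$t$.
\end{remark}

We can now state the results.

\begin{theorem}\label{main}
Let $a,c_2,c_3,\ldots$ be rational numbers, almost all zero. The divisor $H=aL-\sum c_nE_n$ is nef on $\AVOR g$ for every $g$ if and only if
\[
c_n\ge0\ \text{ for all }n,\qquad a\ge\tfrac32c_2+2\sum_{n\ge3}c_n .
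\]
If one of these inequalities fails, then $H$ fails to be nef for all sufficiently large~$g$.
\end{theorem}

\begin{theorem}\label{fails}
Let $n\ge3$. In every genus the divisor $2(1-n^{-2})L-E_n$ is non-negative on all curves of depth $0$ and of depth~$g$. For all sufficiently large $g$ it is not nef. In particular those curves do not generate the closed cone of curves of $\AVOR g$.
\end{theorem}

\begin{cor}\label{unstable}
Let $a_g(n)$ be the least $a$ for which $aL-E_n$ is nef on $\AVOR g$. Then $a_g(2)=\frac32$ for every~$g$. For $n\ge3$ we have $a_g(n)<2$ for every $g$, and $a_g(n)\to2$ as $g\to\infty$.
\end{cor}

\section{Nef divisors from theta functions}\label{nef}

Nefness may be tested on a smooth projective toroidal compactification $\bar\cA$ of a level cover, of level at least~$3$, that dominates $\AVOR g$. Near a boundary point, let $t_i$ be equations of the boundary components and $Q_i$ their monodromy forms. These forms lie in one Voronoi cone. The imaginary part $Y$ of the period matrix $\tau$ satisfies
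\[
Y=S+O(1),\qquad S=-\frac1{2\pi}\sum_i\log|t_i|\,Q_i,\qquad Y\ge y_0\mathbf 1
\]
for some $y_0>0$. Given $\delta>0$, we therefore have $Y\ge(1-\delta)S$ on a small enough neighbourhood, and there
\begin{equation}\label{compare}
(1-\delta)e_n(S)\le e_n(Y)\le e_n(S)+O(1).
\end{equation}
A \emph{weight} on $aL$ is a function $\psi$ on $\HH_g$ such that $\psi+a\log\det Y$ is invariant. It induces a singular metric on $aL-E_n$ with local weight $\psi+4\pi e_n(S)$. We abbreviate plurisubharmonic to psh.

Let $\theta(z,\tau)$ be Riemann's theta function, and put
\[
\varphi(z)=2\pi\,{}^t(\im z)Y^{-1}(\im z),\qquad
\|\theta\|^2(z)=(\det Y)^{1/2}|\theta(z,\tau)|^2e^{-\varphi(z)} .
\]
The function $\varphi$ is convex in $(Y,\im z)$, hence psh in $(\tau,z)$. Up to translation, $\|\theta\|$ is an intrinsic function on the abelian variety $A_\tau$. We have $\int\|\theta\|^2d\mu=2^{-g/2}$ for the Haar probability measure~$\mu$. When $Y\ge y_0\mathbf 1$, the defining series and Parseval's identity give
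\begin{align}
\|\theta\|^2(\tau\xi+\xi')&\le C_\delta(\det Y)^{1/2}e^{-2\pi(1-\delta)d_Y(\xi)},\label{upper}\\
\int_{[0,1]^g}\|\theta\|^2(\tau\xi+\xi')\,d\xi'&\ge(\det Y)^{1/2}e^{-2\pi d_Y(\xi)} .\label{lower}
\end{align}
Here and below $C_\delta$ depends only on $\delta$, $g$ and $y_0$.

We begin with two inequalities for lattices. The random rounding used to prove them is the dithering of quantisation theory~\cite{Za}. The first is a relative of Magazinov's bound for the covering radius~\cite{Ma}.

\begin{lemma}\label{dither}
Let $Q$ be definite and $\rho=\rho(Q)$. Then
\begin{enumerate}
\item[(i)] $\av_{y\in\frac12\Lambda/\Lambda}d_Q(y+u)\le\frac32\rho$ for every $u\in\Lambda_\RR$;
\item[(ii)] $e_n(Q)\le2(1-n^{-2})\rho$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be uniform on the Voronoi cell. The lattice point $X$ nearest to $w+W$ satisfies $X-w=W-W'$, with $W'$ also uniform on the cell. So $X$ is a $w$-law. If $w$ is uniform modulo $\Lambda$ then $W$ and $W'$ are independent. Hence the mean of $e_Q$ is at most~$2\rho$.

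(i) Call the average $h(u)$. It is periodic for $\frac12\Lambda$ and has mean $\rho$, and $h-Q$ is concave. Thus $h(u+w)\ge h(u)-\EE Q(X-w)$ for every $w$-law $X$ on $\frac12\Lambda$. Averaging over $w$ gives $\rho\ge h(u)-\rho/2$.

(ii) First let $n=p$ be prime. For a $p$-point $x$, let $X$ be the lattice point nearest to $x+W/p$. Put $R_x=X-x$ and $\beta(x)=\EE R_x$, and set
\[
b=\av_xQ(\beta(x)),\qquad v=\av_x\EE Q(R_x-\beta(x)).
\]
We have $\EE Q(X-\EE X-W)\ge\EE\,d_Q(\EE X+W)=\rho$. In terms of the associated bilinear form this gives $2\av_x\EE Q(X-\EE X,W)\le v$. Since $x+W/p$ is uniform on the torus,
\[
\rho=\av_x\EE Q(R_x-W/p)\ge b+v+\rho/p^2-v/p .
\]

Now take independent $R^{(j)}$ distributed as $R_{jx}$ for $0<j<p$, and put $R^{(0)}=R^{(p)}=0$. If $j$ is uniform in $\{0,\ldots,p-1\}$, then $x+R^{(j+1)}-R^{(j)}$ is an $x$-law. As $j$ runs from $1$ to $p-2$, the ratio $(j+1)/j$ runs through $\FF_p\setminus\{0,1\}$. Since $\beta$ is odd, it follows that $\sum_{j=1}^{p-2}\av_xQ\big(\beta(jx),\beta((j+1)x)\big)=-b$. Therefore
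\[
e_p(Q)\le\tfrac2p\big((p-1)(b+v)+b\big)=2(b+v-v/p)\le2(1-p^{-2})\rho .
\]
Finally $e_{nm}\le e_n+n^{-2}e_m$, as one sees by taking an optimal law on $\frac1n\Lambda$ followed by optimal laws on~$\Lambda$. The general case follows by induction.
\end{proof}

For curves of depth~$0$ the next argument amounts to the lower bound for the Hodge degree in terms of $\rho$ proved in~\cite{dJS}; see also~\cite{Wi}.

\begin{proposition}\label{two}
The divisor $\frac32L-E_2$ is nef. For every $n$, the divisor $2(1-n^{-2})L-E_n$ is non-negative on curves of depth~$0$.
\end{proposition}

\begin{proof}
On $\HH_h$ put $\psi_h=2\int\log\|\theta\|^2d\mu-\log\det Y$. This is a finite weight on~$L$. It is psh, being an average of logarithms of moduli of theta constants with real characteristics. By~\eqref{upper},
\[
\psi_h\le-4\pi(1-\delta)\rho(Y)+C_\delta .
\]

Let $C\subset\bar\cA$ be a curve of depth $r=g-h$. Its general point lies in the stratum of a cone $\sigma$ of forms in the first $r$ variables. Let $M$ be the linear function equal to $e_2$ on a maximal Voronoi cone, in $r$ variables, containing~$\sigma$. Then $M\ge e_2\ge0$. Let $\tau'$ be the lower right $h\times h$ block of $\tau$, let $Y'=\im\tau'$, and let $Y''$ be the Schur complement of $Y'$ in~$Y$. Since $Y''$ is a concave function of $Y$,
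\[
\Psi=\tfrac32\psi_h(\tau')-4\pi M(Y'')
\]
is psh. The stabiliser of $\sigma$ in the level group fixes $Y''$, so $\Psi$ transforms under it as a weight on $\frac32L$. On the open stratum $Y''-S$ extends continuously, so $\Psi+4\pi e_2(S)$ has finite values there.

Near any other point of the closure of the stratum, choose coordinates compatible with the block decomposition. Rounding the first $r$ coordinates of a $2$-point and then the others, we get from Lemma~\ref{dither}(i)
\[
e_2(Y)\le e_2(Y'')+\tfrac32\rho(Y').
\]
With~\eqref{compare} this shows that $\Psi+4\pi e_2(S)\le8\pi\delta e_2(S)+C_\delta$ near the point. As $\delta$ is arbitrary, the local weight extends as a psh function. Its restrictions define a singular metric of non-negative curvature on $\frac32L-E_2$ over the normalisation of~$C$. So the degree is non-negative.

For the second statement take $r=0$ and the weight $2(1-n^{-2})\psi_g$, and use Lemma~\ref{dither}(ii).
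\end{proof}

For $n\ge3$ we need a different metric, and two standard theorems.
\begin{itemize}
\item Berndtsson~\cite[Theorem 1.2]{Be}: for a proper submersion with K\"ahler total space and a line bundle $N$ with a smooth semipositive metric, the $L^2$ metric on the direct image of $K_{\mathrm{rel}}\otimes N$ is semipositive.
\item Demailly~\cite[Theorem 1.1]{De}: there is an ample class $\omega$ on $\bar\cA$ such that, if a class $\alpha$ contains a closed positive current with Lelong numbers at most $\gamma$, then $\alpha+\gamma\omega$ is nef.
\end{itemize}
The estimate~\eqref{harnack} below is a uniform version of Koll\'ar's theorem that theta divisors are log canonical~\cite[Theorem 17.13]{Ko}.

\begin{proposition}\label{all}
For all $g$ and $n$, the divisor $2(1-n^{-2g})L-E_n$ is nef.
\end{proposition}

\begin{proof}
Fix $0<\delta<1$. For $w\in\CC^g$ and $0\le\varepsilon\le1$ put
\[
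I_\varepsilon(\tau,w)=\int_{A_\tau}\frac{\|\theta\|^2(z+w)}{(\|\theta\|^2(z)+\varepsilon)^{1-\delta}}\,d\mu(z).
\]
This depends only on the polarised variety $A_\tau$ and the point~$w$. For $\varepsilon>0$, apply Berndtsson's theorem to the line bundle with section $\theta(z+w)$ and the smooth psh weight
\[
\delta\varphi(z+w/\delta)+(1-\delta)\log\big(|\theta(z)|^2+\varepsilon e^{\varphi(z)}(\det Y)^{-1/2}\big).
\]
We have $\delta\varphi(z+w/\delta)=\varphi(z+w)-(1-\delta)\varphi(z)+(\delta^{-1}-1)\varphi(w)$, and $A_\tau$ has volume $\det Y$. So the theorem says that
\begin{equation}\label{psh}
(\delta^{-1}-1)\varphi(w)-\log I_\varepsilon(\tau,w)-(1-\delta/2)\log\det Y
\end{equation}
is psh in $(\tau,w)$.

Fix $\tau$ with $Y\ge y_0\mathbf 1$. By~\eqref{upper}, the function $G(w)=\log I_\varepsilon+\frac12\log\det Y+C_\delta$ is non-negative for suitable~$C_\delta$. Moreover $I_\varepsilon(\tau,0)\le\int\|\theta\|^{2\delta}d\mu\le1$. The function $G-(\delta^{-1}-1)\varphi$ is superharmonic by~\eqref{psh}. The function $G+\varphi$ is subharmonic, being the logarithm of an integral of log-psh functions. On a fixed ball about $0$, $\varphi$ is bounded independently of~$\tau$. The first property therefore bounds the mean of $G$ on the ball by $G(0)+C_\delta$, and the second bounds $G$ on the ball of half the radius in terms of that mean. Letting $\varepsilon\to0$, we conclude that $I=I_0$ is finite everywhere, that \eqref{psh} is psh for $\varepsilon=0$, and that
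\begin{equation}\label{harnack}
\log I(\tau,u)\le\delta\tr Y+C_\delta\qquad(u\in[0,1]^g).
\end{equation}

We claim that for real $x,x'$, and a constant $C$ depending only on~$g$,
\begin{equation}\label{asymptotic}
\big|\log I(\tau,\tau x+x')-2\pi e_Y(x)\big|\le C\delta\tr Y+C_\delta .
\end{equation}
Indeed $d_Y=O(\tr Y)$, so \eqref{dual}, \eqref{upper} and \eqref{lower} give
\[
\|\theta\|^2(z+\tau x+x')\le C_\delta\,e^{2\pi e_Y(x)+C\delta\tr Y}\int_{[0,1]^g}\|\theta\|^2(z+u)\,du .
\]
The upper bound now follows from~\eqref{harnack}. For the lower bound write $z=\tau\xi+\xi'$, and restrict $\xi$ to a ball of radius $\delta/2$ about a maximum of $d_Y(\xi)-d_Y(\xi+x)$. On this ball $d_Y$ varies by $O(\delta\tr Y)$. Apply \eqref{upper} to the denominator and \eqref{lower} to the numerator.

On the section $w=\tau x+x'$, the function $\varphi(w)$ is linear in $Y$ and hence pluriharmonic. It follows that
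\[
\psi=-2n^{-2g}\sum_{0\ne w\in A_\tau[n]}\big(\log I(\tau,w)+(1-\delta/2)\log\det Y\big)
\]
is a finite psh weight on $(2-\delta)(1-n^{-2g})L$. By \eqref{compare} and \eqref{asymptotic}, near each boundary point
\[
|\psi+4\pi e_n(S)|\le C'\delta\sum_i\big|\log|t_i|\big|+O(1).
\]
Here $C'$ is independent of $\delta$ and of the point, as there are finitely many orbits of cones. After adding $C'\delta$ times the boundary to $(2-\delta)(1-n^{-2g})L-E_n$, we thus have a closed positive current whose Lelong numbers are $O(\delta)$. Apply Demailly's theorem and let $\delta\to0$.
\end{proof}

\section{Structure of Delaunay triangulations}\label{delaunay}

Fix $n_0\ge3$ and a prime $q>n_0$. In this section $n$ ranges over $2,\ldots,n_0$. Put $T_q=\frac1q\ZZ/\ZZ$. A \emph{colouring} of $\Lambda$ is a non-zero homomorphism $\Lambda\to T_q$; it extends uniquely to $\frac1n\Lambda$. Our aim is the following.

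\begin{proposition}\label{mono}
If $q$ is large enough, then in every sufficiently large rank there is a lattice with a generic integral form and a colouring $\ell$ having the following property. For each $n$, and all but a proportion $2/q$ of the $n$-points $x$, there is a $j(x)\in T_q$ such that the Delaunay law satisfies $\ell(X-x)=j(x)$ with probability at least $1-1/q$. Moreover $j(x)=0$ if $n=2$, and $j(x)\ne0$ if $n\ge3$.
\end{proposition}

There are two steps. We first show that, by enlarging a lattice, we can force any given colourings to be equidistributed on its Delaunay laws. We then force this for all colourings in a pencil except the multiples of~$\ell$. What remains is a linear optimisation over the possible distributions of $\ell$, and its solution is a point mass.

For a random variable $V$ in $\RR/\ZZ$, let $k(V)$ be the least value of $\EE\tilde V^2$ over all random lifts $\tilde V\in\RR$ of mean zero. There is a lift of mean zero lying in a closed interval of length~$1$, an atom being split between the endpoints if necessary. The argument for~\eqref{dual} shows that it is the unique optimal lift, and that
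\begin{equation}\label{k}
k(V)=\max_\xi\big(\EE\langle V+\xi\rangle^2-\xi^2\big),
\end{equation}
where $\langle\ \rangle$ is the distance to~$\ZZ$. Thus $0\le k\le\frac14$, and $k$ is convex in the law of~$V$. It is Lipschitz both for total variation and for translation. For a constant $u\in[0,1]$ we have $k(u)=u(1-u)$.

If we adjoin a coordinate $y$ to $\Lambda$ and use the form $Q+w(y+t)^2$, where $t$ is a linear form on $\Lambda$ and $w>0$, then
\begin{equation}\label{adjoin}
e_{Q+w(y+t)^2}(x,y)=\min_X\big(\EE Q(X-x)+w\,k(t(X-x)-y)\big).
\end{equation}
Several new coordinates contribute additively, since they can be chosen independently given~$X$. We allow $t$ to be a colouring, meaning a lift of it to a linear form. At an $n$-point $x$, the lift and the colouring differ on $X-x$ by a constant in $\frac1n\ZZ/\ZZ$, which we absorb into~$y$.

\begin{lemma}\label{uniform}
Among laws $V$ on $T_q$, the integral $\int_0^1k(V+u)\,du$ is minimised only by the uniform law.
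\end{lemma}

\begin{proof}
Choose a non-decreasing $G\colon\RR\to\frac1q\ZZ$ with $G(\omega+1)=G(\omega)+1$, such that $G(\omega)$ has the law of $V$ modulo~$1$ when $\omega$ is uniform. The mean of $G$ on $[a,a+1]$ is $a$ plus a constant. So the integral is the average over $a$ of the variance of $G$ on $[a,a+1]$. Since $G(\omega)-\omega$ is periodic, this average is $\frac1{12}+\operatorname{Var}(G(\omega)-\omega)$. It is least exactly when $G(\omega)$ is the point of $\frac1q\ZZ$ nearest to $\omega$ plus a constant.
\end{proof}

Let $\cS$ be a finite set of colourings of $(\Lambda,Q)$, with $Q$ definite, and let $x$ be an $n$-point. For $n\ge3$, call an $x$-law \emph{admissible} if $\chi(X)$ is uniform for every $\chi\in\cS$. Such laws exist: take one that is uniform modulo $q\Lambda$. For $n=2$, call every $x$-law admissible. A \emph{best} law is one that minimises $\EE Q(X-x)$ among admissible laws.

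The $x$-laws with second moment at most a given bound form a compact set for total variation, on which second moments are lower semicontinuous. We use this in the usual way. As $A\to\infty$, the minimisers of a cost $Af_1+f_2$ approach the set of laws that minimise $f_2$ among the minimisers of~$f_1$.

\begin{lemma}\label{force}
Given $\eta>0$, there is a generic form on a lattice $\Lambda\oplus\Lambda'$ with the following property. For each $n$, and all but a proportion $\eta$ of the $n$-points $(x,x')$, the $\Lambda$-component of the Delaunay law is within $\eta$ of a best $x$-law in total variation.
\end{lemma}

\begin{proof}
Let $D$ be a large multiple of $q\,n_0!$. The minimal vectors of the dual root lattice $\mathsf A_{D-1}^*\subset\RR^D$ are $\pm b_1,\ldots,\pm b_D$, where $b_i$ is the $i$th basis vector minus $\frac1D(1,\ldots,1)$. For $n\ge3$ let $\Gamma_n$ be the sublattice of index $n$ containing $\mathsf A_{D-1}$; these are the lattices of Coxeter~\cite{Cox}. The coset $b_1+\Gamma_n$ contains every $b_i$ and no $-b_i$, and $\sum b_i=0$. So an optimal law at the $n$-point $-b_1$ has displacements among the~$b_i$. The first coordinate $u$ of the displacement is therefore always congruent to $-1/D$ modulo~$1$.

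Let $(\Lambda_0,Q_0)$ be an orthogonal sum of many copies of each $\Gamma_n$. For $n\ge3$, call an $n$-point $x_0$ of $\Lambda_0$ \emph{good} if its component in some copy of $\Gamma_n$ is $-b_1$. Call a $2$-point good if it is non-zero. With enough copies, all but a proportion $\eta/2$ of the $n$-points are good.

Let $T=\frac1D\Lambda_0^*/\Lambda_0^*$. Adjoin to $\Lambda_0\oplus\Lambda$ coordinates $y_{\chi,t,i}$, for $\chi\in\cS$, $t\in T$ and $1\le i\le N$, and take the form
\[
A_0Q_0+Q+\frac A{N|T|}\sum_{\chi,t,i}(y_{\chi,t,i}+t+\chi)^2 .
\]
For most $n$-points, each list $(y_{\chi,t,i})_i$ is nearly equidistributed in $\frac1n\ZZ/\ZZ$ when $N$ is large. By~\eqref{adjoin}, the new coordinates then contribute $AK+o(1)$, uniformly in the law $(X_0,X)$, where
\[
K=\sum_{\chi\in\cS}K_\chi,\qquad
K_\chi=\av_{t\in T,\ y\in\frac1n\ZZ/\ZZ}k\big(t(X_0-x_0)+\chi(X-x)-y\big).
\]
Take $N\gg A_0\gg A\gg1$. The optimal laws are then as close as we wish to laws that minimise first $\EE Q_0(X_0-x_0)$, then $K$, and then $\EE Q(X-x)$. It suffices to examine these for good~$x_0$, and to finish with a small generic perturbation.

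Suppose $n\ge3$. The coordinate $u$ of the relevant copy of $\Gamma_n$ lies in $T$, and replacing $t$ by $t+u$ translates the argument of $k$ by $-1/D$. Hence $K_\chi$ is unchanged when a constant in $T_q$ is added to $\chi(X-x)$. By convexity $K_\chi\ge K^0(X_0)$, the value obtained when $\chi(X-x)$ is replaced by an independent uniform $U\in T_q$. So $K$ is minimised by taking an optimal $X_0$ with $K^0(X_0)$ least, and any admissible $X$ independent of it. In particular, for our law $\EE Q(X-x)$ is at most the value for a best law.

Furthermore, a minimiser of $K$ must give equality in each use of convexity. Take $y=0$ and $t=iu$, and average over~$i$. This gives
\[
\av_{i\bmod D}k\big(\chi(X-x)-i/D\big)=\av_{i\bmod D}k(U-i/D).
\]
By Lemma~\ref{uniform}, $\chi(X)$ tends to the uniform law as $D\to\infty$, uniformly in~$x_0$. By compactness, $X$ is close to a best law if $D$ was chosen large enough.

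Suppose $n=2$. At a $2$-point the nearest lattice points are symmetrically placed, so they support the optimal laws. Thus $2(X_0-x_0)$ is always a shortest vector in a non-zero class modulo~$2$, and so is primitive. For each value of $(X_0,X)$, the argument of $k$ is therefore equidistributed in $\frac1{2D}\ZZ/\ZZ$ as $t$ and $y$ vary. Taking $\xi=0$ in~\eqref{k}, we get a lower bound for $K$ that is independent of the law. It is attained whenever $(X_0-x_0,X-x)$ is symmetric under~$-1$. There is such a law with $X$ optimal for $Q$, so our $X$ is a best law.
\end{proof}

\begin{lemma}\label{pencil}
If $q$ is large enough, there are probability measures $\nu_n$ on $T_q$, for $n\ge3$, none of them a point mass, with the following property. For each $\eta>0$ there are $(\Lambda,Q,\cS)$ and a colouring $\ell$ such that, for all but a proportion $\eta$ of the $n$-points $x$, every best law has $\ell(X-x)=j(x)$ with probability at least $1-\eta$. Here $j(x)=0$ if $n=2$, and the distribution of $j(x)$ is within $\eta$ of $\nu_n$ if $n\ge3$.
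\end{lemma}

\begin{proof}
Let $B=\ZZ^{2M}+\ZZ\cdot\frac1q(1,\ldots,1)$. For $b\in B$, let $\alpha(b)\in T_q$ be the common class of its coordinates, and put $f(b)=\sum(-1)^ib_i$. Let $\Lambda=B\oplus B$, with primes referring to the second summand, and put
\[
\ell=\alpha+\alpha',\qquad\cS=\{a\alpha+a'\alpha'\mid a,a'\in\FF_q,\ a\ne a'\},
\]
\[
Q=|b|^2+|b'|^2+\gamma\big(f^2+f'^2+M^{-1/2}ff'\big).
\]
We choose $M$ large and then $\gamma>0$ small. We represent $n$-points by vectors in $\frac1n\ZZ^{4M}$, whose coordinates are independent and uniform modulo~$1$.

\emph{Step 1: a linear problem.} Let $n\ge3$. A law is admissible exactly when the Fourier transform of the law of $(\alpha,\alpha')$ is supported on the multiples of~$\ell$. This means that $\ell$ has some law $\pi$, and that $(\alpha,\alpha')$ is uniform on each fibre of~$\ell$. Since $\gamma$ is small, we need only study admissible laws that minimise first $|b|^2+|b'|^2$ and then the term in brackets.

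The first minimisation determines the law of each coordinate~$X_i$. It is that of the point of $\frac1q\ZZ$ nearest to $x_i+W$, with $W$ uniform on $[-\frac12,\frac12]$. Let $s(u)\in[-\frac12,\frac12)$ be the representative of $u$ modulo~$1$, and let $v$ be uniform on $[-\frac1{2q},\frac1{2q}]$. The mean of $f(X-x)$ given $\alpha$ is then
\[
F(\alpha)=\sum_i(-1)^i\,\EE_v\,s(\alpha+v-x_i).
\]
Define $F'$ likewise, and put $\Phi(j)=\av_\alpha F(\alpha)F'(j-\alpha)$.

Write $f(X-x)=F(\alpha)+R$ and $f'(X-x)=F'(\alpha')+R'$. Put $\Sigma=\|F\|^2+\|F'\|^2$, using $L^2$ norms. The second quantity to be minimised is
\[
\Sigma+\|R\|^2+\|R'\|^2+M^{-1/2}\EE(F+R)(F'+R').
\]
By Cauchy--Schwarz it is at least $\Sigma+M^{-1/2}\sum_j\pi(j)\Phi(j)-\Sigma/2M$.

For an upper bound, note that given $\alpha$ each $(-1)^iX_i$ takes at most two values, at distance~$1$. These variables can be coupled so that their sum has the same property, by placing arcs of the appropriate lengths end to end round a circle. Then $|R|\le1$. Do the same independently in the second summand, and let $\pi$ be the point mass at a minimum $j(x)$ of~$\Phi$. This law has value at most $\Sigma+2+M^{-1/2}\min\Phi$. So every minimiser satisfies
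\begin{equation}\label{gap}
\sum_j\pi(j)\big(\Phi(j)-\min\Phi\big)\le2M^{1/2}+M^{-1/2}\Sigma .
\end{equation}

\emph{Step 2: the Gaussian limit.} As a function of $x$, $F$ is a sum of $M$ independent, identically distributed, symmetric terms. So $M^{-1/2}(F,F')$ converges in law to a pair $(G,G')$ of independent centred Gaussian vectors. The support of each is the span of the possible terms. It consists of all functions $\alpha\mapsto\EE_vh(\alpha+v)$, where $h$ is a step function of mean zero on $\RR/\ZZ$ with jumps in $\frac12+\frac1n\ZZ$. We claim that the $q$ numbers
\[
\Phi_\infty(j)=\av_\alpha G(\alpha)G'(j-\alpha)
\]
are almost surely distinct. It is enough to show that they are distinct as bilinear forms in $(G,G')$.

Lift $j$ to $\frac1q\ZZ$. With $\alpha$ uniform and $v,v'$ independent as above, put
\[
J_j=\big\lfloor n(\alpha+v-\tfrac12)\big\rfloor+\big\lfloor n(j-\alpha+v'-\tfrac12)\big\rfloor .
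\]
It has mean $nj-n-1$, and differs from its mean by less than $1+n/q$. Suppose that $j$ and $j'$ give the same form. Take both step functions to be $\zeta^{\lfloor n(u-1/2)\rfloor}$, with $\zeta^n=1\ne\zeta$. We find that $J_j$ and $J_{j'}$ have the same law modulo~$n$.

Outside an event of probability $O(n/q)$, $J_j$ is one of the two integers next to its mean. Since $n\ge3$, its law modulo $n$ determines its mean modulo $n$, up to an error that tends to zero as $q\to\infty$. For large $q$ we may therefore choose the lifts so that $J_j$ and $J_{j'}$ take values in a common set of three consecutive integers. These are distinct modulo~$n$. So the two laws coincide, and comparing means gives $j=j'$. This proves the claim.

It follows that, for most $x$, the non-zero terms $\Phi(j)-\min\Phi$ have order $M$, while the right side of~\eqref{gap} has order $M^{1/2}$. Hence $\pi(j(x))\to1$. The law of $j(x)$ converges to the law $\nu_n$ of the point where $\Phi_\infty$ is least. By the symmetry $G\mapsto-G$, this is also the law of the point where $\Phi_\infty$ is greatest. So $\nu_n$ is not a point mass.

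\emph{Step 3: the case $n=2$.} For each $\chi\in\cS$ adjoin $N$ further coordinates $y$, each with the form $(y+\chi)^2$. For $n\ge3$, their contribution in~\eqref{adjoin} is the same for all admissible laws. So the conclusions above are unaffected.

For $n=2$ the best laws are supported on the nearest lattice points. For most $2$-points, the new coordinates add
\[
N\Big(\sum_{\chi\in\cS}\kappa\big(\chi(X-x)\big)+o(1)\Big),\qquad
\kappa(u)=\tfrac12\big(\langle u\rangle^2+\langle u+\tfrac12\rangle^2\big),
\]
to the least squared distance attainable over a point $X$ of $B\oplus B$. On $T_q$ the function $\kappa$ has a strict maximum at~$0$. So the sum is largest when $(\alpha,\alpha')(X-x)=0$. Otherwise it equals
\[
q\sum_{u\in T_q}\kappa(u)-\sum_{a\in\FF_q}\kappa\big(a\ell(X-x)\big),
\]
which is least exactly when $\ell(X-x)=0$. Every value of $(\alpha,\alpha')$ is attained at a $Q$-distance independent of~$N$. For large $N$, the nearest points therefore have $\ell(X-x)=0$.
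\end{proof}

\begin{proof}[Proof of Proposition~\ref{mono}]
Since $q$ is prime, the convolution powers of each $\nu_n$ tend to the uniform law. Choose $l$ so that the $l$th powers give mass less than $3/(2q)$ to~$0$. Take the orthogonal sum of $l$ copies of the lattice of Lemma~\ref{pencil}, with $\eta$ much smaller than $1/(lq)$. Let $\cS$ be the union of the corresponding sets, and $\ell$ the sum of the colourings. A product of admissible laws is admissible, so each component of a best law is best. Now apply Lemma~\ref{force}. To increase the rank, add an orthogonal summand on which $\ell$ vanishes. Finally perturb to a generic rational form and rescale.
\end{proof}

\section{Proof of the main result}\label{proof}

Propositions~\ref{two} and~\ref{all} show that the inequalities of Theorem~\ref{main} are sufficient, since $L$ is nef. To see that they are necessary we use curves of depth $g$ and of depth $g-1$.

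Let $Q$ be generic on $\Lambda$, with Delaunay laws $X_x$, and let $t$ be a rational linear form on~$\Lambda$. By~\eqref{adjoin} and piecewise linearity, for small $\varepsilon>0$
\begin{equation}\label{derivative}
e_n\big(Q+\varepsilon(y+t)^2\big)=e_n(Q)+\varepsilon P_n(t),\qquad
P_n(t)=\av_{x,y}k\big(t(X_x-x)-y\big),
\end{equation}
the average being over the $n$-points of $\Lambda\oplus\ZZ$.

\subsection{Curves of depth $g$}

\begin{proposition}\label{signs}
If $c_p<0$ for some $p\ge2$, then $H$ is negative on a curve of depth $g$ for all large~$g$.
\end{proposition}

\begin{proof}
If $H$ is non-negative on the toric curves given by the walls of the Voronoi decomposition, then $\sum c_ne_n$ is concave, in genus $g$ and in all lower genera. So it suffices to contradict concavity in one genus.

Let $N$ be a multiple of~$p$. On $\ZZ^N$ take $Q_1=\sum x_i^2+\sum_{i<j}(x_i-x_j)^2$. Its Delaunay law is $(\lfloor x_i+\omega\rfloor)_i$, with $\omega$ uniform on $[0,1]$. The root lattice $\mathsf D_K$, $K\ge5$, has as a Delaunay cell a cross-polytope with diagonal $[0,d]$, where $d=(2,0,\ldots,0)$. Perturb its form to a generic $Q_2$ for which this diagonal is an edge.

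On $\ZZ^N\oplus\mathsf D_K$, perturb $Q_1+Q_2$ by a small negative multiple of the product of the two first coordinates, and then generically. The Delaunay law of the resulting form $Q$ couples those of the factors so that the first coordinates have the greatest possible covariance. Let $\mathbf e=(\mathbf 1_J,d)$, where $J=\{1,\ldots,N/p\}$.

The derivative of $e_n$ at $Q$ in the direction $y^2+2yt$ is
\[
\tilde P_n(t)=\av_{x,y}\ \min_Z\big(\operatorname{Var}Z+2\operatorname{Cov}(Z,t(X_x))\big),
\]
where $Z$ is integer-valued with mean $y\in[0,1)$. If $\sum c_ne_n$ is concave then so is $\sum c_n\tilde P_n$. For small $t$ the optimal $Z$ takes values $0$ and~$1$, and equals $1$ where $t(X_x)$ is smallest. Cross the hyperplane $t(\mathbf e)=0$ at a small general point, and let $b_n\ge0$ be the drop in the slope of $\tilde P_n$ with respect to $t(\mathbf e)$. Concavity gives $\sum c_nb_n\ge0$.

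A point $(x,y)$ contributes at most $2$ to the drop, and contributes only if two vertices in the support of $X_x$ differ by~$\mathbf e$. In that case the coordinates indexed by $J$ are exactly those lying in some arc of $\frac1n\ZZ/\ZZ$. Also the $\mathsf D_K$-component lies in the cross-polytope, modulo $\mathsf D_K$. Put $\beta(u)=u^{1/p}(1-u)^{1-1/p}$. Counting such points gives
\[
b_n\le2n^2\max_{0<i<n}\beta(i/n)^N\cdot(2K+1)^n\,n^{-K}.
\]

For $n=p$, consider the points with $\mathsf D_K$-component $d/p$ and with $x_i=1/p$ exactly for $i\in J$. All weights of their Delaunay laws are multiples of $1/p$, and two of the vertices differ by~$\mathbf e$. So for at least one $y$, a mass $1/p$ on which $Z=1$ passes from one of these vertices to the other. Hence
\[
b_p\ge2p^{-2}\beta(1/p)^N\,p^{-K}.
\]
The function $\beta$ has its only maximum at $1/p$. Taking $K$ large makes $b_n/b_p$ small for each $n>p$, uniformly in~$N$. Taking $N$ large then does the same for $n<p$. So $\sum c_nb_n<0$, a contradiction.
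\end{proof}

\subsection{Curves of depth $g-1$}

\begin{lemma}\label{modular}
Let $Q$ be a generic integral form on $\ZZ^{g-1}$ and let $\ell$ be a colouring. There is a curve $C$ of depth $g-1$ in $\AVOR g$ such that, for all~$n$,
\[
\frac{E_n.C}{L.C}=12\av_{(c,d)\in\FF_q^2\setminus\{0\}}P_n(c\ell).
\]
\end{lemma}

\begin{proof}
Lift $\ell$ to a vector in $\frac1q\ZZ^{g-1}$. For $s,\tau\in\HH_1$ consider the period matrix
\[
\begin{pmatrix}sQ&\ell\\{}^t\ell&\tau\end{pmatrix}.
\]
It is the image of a block diagonal matrix under a translation with denominator~$q$. Conjugation by that translation takes $\Gamma(q^2)\subset\mathrm{SL}(2,\ZZ)$ into $\mathrm{Sp}(2g,\ZZ)$. So we get a meromorphic map $X(q^2)\times\Delta\dashrightarrow\AVOR g$, where $\Delta$ is the disc with coordinate $w=e^{2\pi is}$. The pullback of $L$ is the Hodge bundle of $X(q^2)$.

At a cusp write $\tau=(a\tau'+b)/(c\tau'+d)$, and apply the inverse of this transformation in the last coordinate. The period matrix becomes
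\[
\begin{pmatrix}sQ+c(c\tau'+d)\,\ell\,{}^t\ell&(c\tau'+d)\ell\\(c\tau'+d)\,{}^t\ell&\tau'\end{pmatrix}.
\]
So the monodromy forms along $w=0$ and along the cusp are $Q$ and $q^2(y+c\ell)^2$. The map extends after toric blow-ups at the points where these divisors meet. Let $C$ be the proper transform of $w=0$.

We may assume that over this cusp $C$ meets, transversally, the exceptional curve with monodromy $mQ+q^2(y+c\ell)^2$, where $m$ is large. The divisor $E_n-e_n(Q)\operatorname{div}(w)$ has the same degree on $C$ as $E_n$, and does not contain~$C$. By~\eqref{derivative}, its multiplicity along the exceptional curve is $q^2P_n(c\ell)$. The number of cusps, multiplied by $q^2$, is $12L.C$. As the cusp varies, $\pm(c,d)$ is equidistributed modulo~$q$. This gives the formula.
\end{proof}

\begin{proposition}\label{sharp}
If $a<\frac32c_2+2\sum_{n\ge3}c_n$, then $H$ is negative on a curve of depth $g-1$ for all large~$g$.
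\end{proposition}

\begin{proof}
Choose $n_0\ge3$ so that $c_n=0$ for $n>n_0$. Apply Lemma~\ref{modular} to the lattice of Proposition~\ref{mono}. Since $k$ is bounded and Lipschitz for total variation,
\[
P_n(c\ell)=\av_{x,y}k\big(c\,j(x)-y\big)+O(1/q),
\]
where $k$ is now evaluated on constants. If $n=2$ then $j(x)=0$, and the average is $\frac12(k(0)+k(\frac12))=\frac18$. If $n\ge3$ then $j(x)\ne0$, so $c\,j(x)$ runs through $T_q$ as $c$ varies. The average over $(c,d)$ is then $\int_0^1u(1-u)\,du+O(1/q)=\frac16+O(1/q)$. Therefore
\[
\frac{H.C}{L.C}=a-\tfrac32c_2-2\sum_{n\ge3}c_n+O(1/q),
\]
which is negative when $q$ is large.
\end{proof}

Propositions~\ref{signs} and~\ref{sharp} complete the proof of Theorem~\ref{main}. In Theorem~\ref{fails}, the statement for depth~$0$ is in Proposition~\ref{two}. The statement for depth~$g$ follows from Proposition~\ref{all}, since $L$ has degree zero on such curves. The failure of nefness is Proposition~\ref{sharp}. Finally, the curve of products gives $a_g(2)\ge\frac32$, so Corollary~\ref{unstable} follows from Propositions~\ref{two}, \ref{all} and~\ref{sharp}.

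\end{document}
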